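\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fn}{\mathcal{F}_n}
\newcommand{\ls}[2]{\lambda\cdot #1+_0(1-\lambda)\cdot #2}

\begin{document}
\small

\title{\bf Logarithmic sums beyond log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Saroglou showed that the log-Brunn-Minkowski inequality (log-BMI) passes from the Lebesgue measure to all even
log-concave measures. We extend it to heavy-tailed measures. The log-BMI, and with it the B-property, holds for every density
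$W^{-\beta}$ in $\R^n$ with $W$ positive, even and convex and $\beta\geq\beta_n:=(n+\sqrt{n^2+4n})/2$. Note that $n<\beta_n<n+1$.
This follows from a log-BMI for convex functions, which we prove to hold if and only if $\beta\geq\beta_n$. We also show that a
density which is a non-increasing function of a norm satisfies the log-BMI if and only if it does so on the balls of that norm.
In particular, every even convex measure with homothetic level sets satisfies the log-BMI; here the range is $\beta\geq n$, and it
is optimal. For general $W$, the range $n\leq\beta<\beta_n$ remains open.
\end{abstract}

\section{Introduction}

Let $K$, $L$ be symmetric convex bodies in $\R^n$ (compact convex sets with non-empty interior, such that $K=-K$ and $L=-L$),
with support functions $h_K$, $h_L$. For $\lambda\in(0,1)$, their logarithmic sum is
$$\ls{K}{L}=\big\{x\in\R^n\ |\ x\cdot u\leq h_K^{\lambda}(u)h_L^{1-\lambda}(u)\textnormal{ for all }u\in S^{n-1}\big\}\ .$$
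We say that a measure $\mu$ satisfies the \emph{log-Brunn-Minkowski inequality} (log-BMI) if
\begin{equation}\label{logBM}
\mu\big(\ls{K}{L}\big)\geq\mu(K)^{\lambda}\mu(L)^{1-\lambda}
\end{equation}
for all such $K$, $L$, $\lambda$. The special case of dilates is the \emph{B-property}: the function $t\mapsto\mu(e^tK)$ is
log-concave for every symmetric convex body $K$. For the Gaussian measure, the B-property is a theorem of Cordero-Erausquin,
Fradelizi and Maurey \cite{CFM}.

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured (\ref{logBM}) for the volume $|\cdot|$ and proved it in the plane.
A proof in all dimensions appeared in a recent preprint of OpenAI \cite{OAI}; see \cite{LSX} for an extension to centered bodies.
\begin{oldtheorem}\label{thmA}\textnormal{\cite{BLYZ,OAI}} The Lebesgue measure in $\R^n$ satisfies the log-BMI.
\end{oldtheorem}
The passage to other measures is due to Saroglou.
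\begin{oldtheorem}\label{thmB}\textnormal{\cite[Theorem 3.1]{Sar}} If the Lebesgue measure in $\R^n$ satisfies the log-BMI, then so
does every even log-concave density in $\R^n$.
\end{oldtheorem}

Log-concave measures form a small part of Borell's class of \emph{convex measures}, those for which
$\mu(\lambda A+(1-\lambda)B)\geq\min\{\mu(A),\mu(B)\}$. By \cite{Bor}, the absolutely continuous convex measures in $\R^n$ are the ones
with a density
$$W^{-\beta}\ ,\qquad W:\R^n\rightarrow(0,\infty]\textnormal{ convex}\ ,\quad\beta\geq n\ ,$$
and the exponent $\beta$ corresponds to $s$-concavity with $s=-1/(\beta-n)$. The class grows as $\beta$ decreases. For every $\beta$ it
contains the log-concave densities, since $e^{-\varphi}=(e^{\varphi/\beta})^{-\beta}$. The natural goal is therefore the following.
\begin{conjecture}\label{conj}
If $W:\R^n\rightarrow(0,\infty]$ is even and convex and $\beta\geq n$, then the density $W^{-\beta}$ satisfies the log-BMI.
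\end{conjecture}

The results that we know outside the log-concave class assume some additional structure. Marsiglietti \cite{Mar} studied a related
$L^p$-inequality for unconditional convex measures, and Eskenazis, Nayar and Tkocz \cite{ENT} proved the B-property for certain
Gaussian mixtures. Cordero-Erausquin and Rotem \cite{CR} proved the B-property, and the Brunn-Minkowski inequality with exponent $1/n$
for symmetric convex bodies, for densities $f(\|x\|_2)$ such that $f(e^y)$ is non-increasing and log-concave. Armeniakos, Kolesnikov and
Ulivelli \cite{AKU} obtained a version of the latter inequality for smooth norms, with an exponent that depends on the curvature of
the norm. Liu, Lu and Sun \cite{LLS} transferred Theorem \ref{thmB} to homogeneous functionals obtained by integrating over dilations.

Our first result needs no structure apart from evenness. Set
$$\beta_n:=\frac{n+\sqrt{n^2+4n}}{2}\ .$$
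This is the positive root of $\beta^2=n(\beta+1)$, so $n<\beta_n<n+1$. In Section 3 we prove Conjecture \ref{conj} for all
$\beta\geq\beta_n$ (Corollary \ref{cor-measures}). In Borell's terms, this covers every $s\geq-\beta_n/n$, and in particular every
$s\geq-1$. We deduce it from an inequality for functions. The logarithmic sum extends to even convex functions $U$, $V$ (see
(\ref{def-sum}) below), and Theorem \ref{thm-main} states that
$$\int_{\R^n}\big(\ls{U}{V}\big)^{-\beta}\geq\Big[\int_{\R^n}U^{-\beta}\Big]^{\lambda}\Big[\int_{\R^n}V^{-\beta}\Big]^{1-\lambda}$$
holds for all positive $U$, $V$ \emph{if and only if} $\beta\geq\beta_n$. The necessity is shown in Section 4, where we also prove that
radial functions are the worst case for every inequality of this type (Theorem \ref{thm-rearr}).

Our second result is a characterization. Let $f$ be non-increasing and let $\|\cdot\|$ be any norm. In Section 5 we show that the
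density $f(\|x\|)$ satisfies the log-BMI \emph{if and only if}
$$y\mapsto\int_0^{e^y}f(r)r^{n-1}dr$$
is log-concave (Theorem \ref{thm-norm}). This condition is strictly weaker than the one in \cite{CR}. It yields Conjecture \ref{conj}
in the whole range $\beta\geq n$ when $W$ is a function of a norm, and it shows that no $\beta<n$ is possible (Corollary \ref{cor-norm}).

We do not settle Conjecture \ref{conj} completely: for $n\geq2$ and general $W$, the range $n\leq\beta<\beta_n$ is left open. By Theorem
\ref{thm-main}, the functional inequality is false there. We use Theorem \ref{thmA} only through its statement, and only in the
dimension at hand. Thus our results are transfer theorems in the same sense as Theorem \ref{thmB}, and in the plane they do not depend
on \cite{OAI}.

\section{Preliminaries}

General references are \cite{Sch} and \cite{Ga}. The norm with unit ball $K$ is denoted by $\|\cdot\|_K$, and $B_2^n$ is the Euclidean
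unit ball. The logarithmic sum is increasing in each of the two bodies, its support function is at most $h_K^{\lambda}h_L^{1-\lambda}$, and
\begin{equation}\label{homog}
\ls{(aK)}{(bL)}=a^{\lambda}b^{1-\lambda}\big[\ls{K}{L}\big]\ ,\qquad a,b>0\ .
\end{equation}
We recall the one-dimensional Pr\'ekopa-Leindler inequality.
\begin{oldtheorem}\label{thmPL}
Let $f,g,h:(0,\infty)\rightarrow[0,\infty)$ be measurable, with $h(\lambda x+(1-\lambda)y)\geq f(x)^{\lambda}g(y)^{1-\lambda}$ for all
$x,y>0$. Then $\int h\geq(\int f)^{\lambda}(\int g)^{1-\lambda}$.
\end{oldtheorem}

Let $\Fn$ be the class of even, lower semicontinuous, convex functions $U:\R^n\rightarrow\R\cup\{\infty\}$ that are finite near the origin
and tend to infinity at infinity. Such a function has its minimum at $0$, and $\{U\leq r\}$ is a symmetric convex body for every $r>U(0)$.
For $c<U(0)$, set
$$D_c(U):=\overline{\textnormal{conv}}\,\Big\{\frac{x}{U(x)-c}\ \Big|\ U(x)<\infty\Big\}\ .$$
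Since $U$ grows at least linearly, this is a symmetric convex body. It is the smallest symmetric convex body $D$ with
$c+\|\cdot\|_D\leq U$, and
\begin{equation}\label{minorant}
h_{D_c(U)}(v)\leq1\quad\Longleftrightarrow\quad c+x\cdot v\leq U(x)\textnormal{ for all }x\in\R^n\ .
\end{equation}
As $U$ is the supremum of its affine minorants, it follows that
\begin{equation}\label{cones}
U(x)=\sup_{c<U(0)}\big(c+\|x\|_{D_c(U)}\big)\ .
\end{equation}
So the epigraph of $U$ is an intersection of cones. We define the \emph{logarithmic sum} of $U,V\in\Fn$ by combining the cones that have
the same apex:
\begin{equation}\label{def-sum}
\big(\ls{U}{V}\big)(x):=\sup_{c<\min\{U(0),V(0)\}}\Big(c+\|x\|_{\ls{D_c(U)}{D_c(V)}}\Big)\ .
\end{equation}
Its minimum is $\min\{U(0),V(0)\}$. It belongs to $\Fn$; finiteness near the origin follows from Lemma \ref{lem-incl} below, with
$\kappa=1$ and $r=\max\{r_1,r_2\}$. The definition extends the one for bodies. Indeed, let $I_K$ be equal to $1$ on $K$ and to $\infty$
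elsewhere. Then $D_c(I_K)=K/(1-c)$, and so the logarithmic sum of $I_K$ and $I_L$ is $I_{\ls{K}{L}}$. Other functional analogues of the
log-BMI were proposed in \cite{CF} and \cite{MMRR}.

Finally, for $U\in\Fn$ and $r>U(0)$, let $\rho_U(r):=(|\{U\leq r\}|/|B_2^n|)^{1/n}$. This is a concave function of $r$, by the
Brunn-Minkowski inequality. The Schwarz symmetrization of $U$ is the function $U^*\in\Fn$ with $U^*(0)=U(0)$ and
$\{U^*\leq r\}=\rho_U(r)B_2^n$ for $r>U(0)$. The body $D_c(U^*)$ is the Euclidean ball of radius
\begin{equation}\label{radius}
H_U(c):=\sup_{r>U(0)}\frac{\rho_U(r)}{r-c}\ .
\end{equation}

\section{The log-Brunn-Minkowski inequality for convex measures}

Our main theorem is the following.
\begin{theorem}\label{thm-main}
Let $n\geq1$ and $\beta>0$. The inequality
\begin{equation}\label{main}
\int_{\R^n}\big(\ls{U}{V}\big)^{-\beta}dx\geq\Big[\int_{\R^n}U^{-\beta}dx\Big]^{\lambda}\Big[\int_{\R^n}V^{-\beta}dx\Big]^{1-\lambda}
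\end{equation}
holds for all positive $U,V\in\Fn$ and all $\lambda\in(0,1)$ if and only if $\beta\geq\beta_n$.
\end{theorem}

\begin{corollary}\label{cor-measures}
Let $W:\R^n\rightarrow(0,\infty]$ be even and convex, and let $\beta\geq\beta_n$. Then the measure with density $W^{-\beta}$ satisfies the
log-BMI and has the B-property.
\end{corollary}
\begin{proof}
If $W$ is not finite near the origin, the measure is zero. Otherwise, after a change on a null set, $W$ is lower semicontinuous. Let $K$,
$L$ be symmetric convex bodies and set
$$U=WI_K\ ,\qquad V=WI_L\ ,\qquad Z=\ls{U}{V}\ ,\qquad M=\ls{K}{L}\ .$$
Let $c<W(0)$. If $c+x\cdot v$ is a minorant of $W$, then by (\ref{minorant}) the support functions of $D_c(U)$ and $D_c(V)$ are at most $1$
at $v$. The same is then true for their logarithmic sum, so $Z(x)\geq c+x\cdot v$. Hence $Z\geq W$.

Next, $D_c(U)\subseteq K/(W(0)-c)$ and $D_c(V)\subseteq L/(W(0)-c)$, so that
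$$Z(x)\geq c+(W(0)-c)\|x\|_M\ .$$
Letting $c\rightarrow-\infty$, we find that $Z=\infty$ outside $M$. Therefore $\int_MW^{-\beta}\geq\int_{\R^n}Z^{-\beta}$, and
(\ref{main}) gives (\ref{logBM}). The B-property follows by (\ref{homog}).
\end{proof}

As in \cite{Sar}, we will apply Theorem \ref{thmA} to level sets and then use the Pr\'ekopa-Leindler inequality in the level. The obstacle
is that the levels now carry the weight $r^{-\beta-1}$, which is log-convex. We remove it by reparametrizing the levels and dilating the
level sets at the same time. This takes two lemmas.

\begin{lemma}\label{lem-incl}
Let $U,V\in\Fn$ and $Z=\ls{U}{V}$. Let $r_1>U(0)$, $r_2>V(0)$, $r>Z(0)$ and $\kappa>0$ satisfy
$$r-c\geq\kappa(r_1-c)^{\lambda}(r_2-c)^{1-\lambda}\qquad\textnormal{for all }c<Z(0)\ .$$
Then
$$\{Z\leq r\}\supseteq\kappa\big[\ls{\{U\leq r_1\}}{\{V\leq r_2\}}\big]\ ,$$
and consequently $\rho_Z(r)\geq\kappa\,\rho_U(r_1)^{\lambda}\rho_V(r_2)^{1-\lambda}$.
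\end{lemma}
\begin{proof}
Let $c<Z(0)$. By (\ref{cones}), $\{U\leq r_1\}\subseteq(r_1-c)D_c(U)$ and $\{V\leq r_2\}\subseteq(r_2-c)D_c(V)$. Using (\ref{homog}) and
the hypothesis, we get
$$\kappa\big[\ls{\{U\leq r_1\}}{\{V\leq r_2\}}\big]\subseteq(r-c)\big[\ls{D_c(U)}{D_c(V)}\big]\ .$$
By (\ref{def-sum}), the intersection of the sets on the right, over all $c<Z(0)$, is $\{Z\leq r\}$. The second assertion follows from
Theorem \ref{thmA}.
\end{proof}

\begin{lemma}\label{lem-square}
Let $p>0$ and $C=(p+1)^2/4$. For every $c\in\R$, the function $\theta\mapsto\theta^C(\theta^{-p}-c)$ is log-concave on the interval
$\{\theta>0\ |\ \theta^{-p}>c\}$.
\end{lemma}
\begin{proof}
With $q=\theta^{-p}/(\theta^{-p}-c)$, we have
\[\theta^2\frac{d^2}{d\theta^2}\log\big[\theta^C(\theta^{-p}-c)\big]=-C+p(p+1)q-p^2q^2=-\Big(pq-\frac{p+1}{2}\Big)^2\ .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
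The necessity of $\beta\geq\beta_n$ is Proposition \ref{prop-sharp} below. Assume that $\beta\geq\beta_n$, and take
$$p=\sqrt{1+4/n}\ ,\qquad C=(p+1)^2/4\ .$$
Since $np^2=n+4$ and $\beta_n=n(p+1)/2$, we have
\begin{equation}\label{identity}
1+nC=\frac{n+4}{2}+\frac{np}{2}=p\beta_n\ .
\end{equation}
For a positive $U\in\Fn$ and $\theta>0$, define
$$f_U(\theta):=\big[\theta^C\rho_U(\theta^{-p})\big]^n\,\theta^{p(\beta-\beta_n)}\quad\textnormal{if }\theta^{-p}>U(0)\ ,$$
and $f_U(\theta):=0$ otherwise. By Fubini's theorem, the substitution $r=\theta^{-p}$ and (\ref{identity}),
\begin{equation}\label{layers}
\int_{\R^n}U^{-\beta}dx=\beta|B_2^n|\int_{U(0)}^{\infty}\rho_U(r)^nr^{-\beta-1}dr=p\beta|B_2^n|\int_0^{\infty}f_U(\theta)d\theta\ .
\end{equation}
Let $Z=\ls{U}{V}$. Take $\theta_1,\theta_2>0$ and set $\theta=\lambda\theta_1+(1-\lambda)\theta_2$. We claim that
\begin{equation}\label{PLhyp}
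f_Z(\theta)\geq f_U(\theta_1)^{\lambda}f_V(\theta_2)^{1-\lambda}\ .
\end{equation}
We may assume that $r_1:=\theta_1^{-p}>U(0)$ and $r_2:=\theta_2^{-p}>V(0)$. Then $r:=\theta^{-p}$ lies between $r_1$ and $r_2$, so
$r>Z(0)$. For every $c<Z(0)$, Lemma \ref{lem-square} gives
$$\theta^C(r-c)\geq\big[\theta_1^C(r_1-c)\big]^{\lambda}\big[\theta_2^C(r_2-c)\big]^{1-\lambda}\ .$$
Thus Lemma \ref{lem-incl} applies with $\kappa=(\theta_1^{\lambda}\theta_2^{1-\lambda}/\theta)^C$, and yields
$$\theta^C\rho_Z(r)\geq\big[\theta_1^C\rho_U(r_1)\big]^{\lambda}\big[\theta_2^C\rho_V(r_2)\big]^{1-\lambda}\ .$$
The remaining factor $\theta^{p(\beta-\beta_n)}$ is log-concave, because $\beta\geq\beta_n$. This proves (\ref{PLhyp}). Now (\ref{main})
follows from Theorem \ref{thmPL} and (\ref{layers}).
\end{proof}

\section{Reduction to radial functions and optimality of the exponent}

The next theorem is a form of the log-BMI that involves no weight on the levels. Rearrangement refinements of the classical
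Pr\'ekopa-Leindler type inequalities are studied in \cite{Mel}.
\begin{theorem}\label{thm-rearr}
For all $U,V\in\Fn$ and $\lambda\in(0,1)$,
$$\big(\ls{U}{V}\big)^*\leq\ls{U^*}{V^*}\ .$$
\end{theorem}
\begin{proof}
Let $Z=\ls{U}{V}$. By (\ref{cones}), applied to $Z^*$, together with (\ref{def-sum}) and (\ref{radius}), it is enough to show that
$H_Z(c)\geq H_U(c)^{\lambda}H_V(c)^{1-\lambda}$ for each $c<Z(0)$. Given $r_1>U(0)$ and $r_2>V(0)$, define $r$ by
$$\frac{1}{r-c}=\frac{\lambda}{r_1-c}+\frac{1-\lambda}{r_2-c}\ .$$
For $c'<Z(0)$, the ratio $(r-c')/(r-c)$ is an affine function of $1/(r-c)$. Hence
$$\frac{r-c'}{r-c}=\lambda\frac{r_1-c'}{r_1-c}+(1-\lambda)\frac{r_2-c'}{r_2-c}\geq
\Big(\frac{r_1-c'}{r_1-c}\Big)^{\lambda}\Big(\frac{r_2-c'}{r_2-c}\Big)^{1-\lambda}\ .$$
Lemma \ref{lem-incl}, with $\kappa=(r-c)(r_1-c)^{-\lambda}(r_2-c)^{\lambda-1}$, gives
$$H_Z(c)\geq\frac{\rho_Z(r)}{r-c}\geq\Big(\frac{\rho_U(r_1)}{r_1-c}\Big)^{\lambda}\Big(\frac{\rho_V(r_2)}{r_2-c}\Big)^{1-\lambda}\ .$$
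It remains to take the supremum over $r_1$ and $r_2$.
\end{proof}

Symmetrization therefore leaves the right hand side of (\ref{main}) unchanged and does not increase the left hand side. The same is true
if $r^{-\beta}$ is replaced by any non-negative, non-increasing function of $r$. So counterexamples should be sought among radial
functions. We find them near $\max\{1,\|x\|_2^{1/\alpha}\}$, where the second variation of (\ref{main}) is a Poincar\'e inequality for
the exponential distribution. The test functions are the usual ones for that inequality (cf. \cite{BoL}).

\begin{proposition}\label{prop-sharp}
If $0<\beta<\beta_n$, then (\ref{main}) fails for $\lambda=1/2$ and some positive radial $U,V\in\Fn$, for which all three integrals are finite.
\end{proposition}
\begin{proof}
We first choose $\alpha\in(0,1)$ so that
\begin{equation}\label{alpha}
\delta:=\beta-n\alpha>0\qquad\textnormal{and}\qquad\delta^2<4n\alpha(1-\alpha)\ .
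\end{equation}
If $\beta\leq n/2$, take $\alpha$ slightly smaller than $\beta/n$. If $n/2<\beta<\beta_n$, take $\alpha=(\beta+2)/(n+4)$. Then
$$\delta=\frac{4\beta-2n}{n+4}>0\ ,\qquad 4n\alpha(1-\alpha)-\delta^2=\frac{4(n\beta+n-\beta^2)}{n+4}>0\ .$$

The tangent line of $r\mapsto r^{\alpha}$ at $r=e^z$ is $b_z(r-c_z)$, where $b_z=\alpha e^{(\alpha-1)z}$ and $c_z=-(1-\alpha)e^z/\alpha<0$.
Let $A:\R\rightarrow\R$ be smooth and compactly supported. For $t\in\R$, set
$$U_t(x):=\max\Big\{1,\ \sup_{z\in\R}\Big(c_z+\frac{\|x\|_2}{b_ze^{tA(z)}}\Big)\Big\}\ .$$
For $y\geq0$, the set $\{U_t\leq e^y\}$ is the ball of radius $\inf_zb_ze^{tA(z)}(e^y-c_z)=e^{\alpha y+S_t(y)}$, where
$$S_t(y):=\inf_{w\in\R}\big[tA(y+w)+\gamma(w)\big]\ ,\qquad\gamma(w):=\alpha w+\log(1-\alpha+\alpha e^{-w})\ .$$
The function $\gamma$ is smooth and strictly convex, with $\gamma(0)=\gamma'(0)=0$ and $\gamma''(0)=\alpha(1-\alpha)$. In particular, $S_t$
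is bounded, $U_t\in\Fn$ and $U_t(0)=1$. A minimizing $w$ satisfies $\gamma'(w)=-tA'(y+w)$, so $w=O(|t|)$ as $t\rightarrow0$. Taylor's
formula then gives, uniformly in $y$,
\begin{equation}\label{expansion}
S_t(y)=tA(y)-\frac{t^2A'(y)^2}{2\alpha(1-\alpha)}+O(|t|^3)\ .
\end{equation}
Let $\mathbb{E}$ and $\textnormal{Var}$ refer to the probability density $\delta e^{-\delta y}$ on $(0,\infty)$. By the first equality in
(\ref{layers}), $J(t):=\int U_t^{-\beta}dx$ is finite and $J(t)=J(0)\,\mathbb{E}e^{nS_t}$. Thus, by (\ref{expansion}),
\begin{equation}\label{second}
\frac{J(t)J(-t)}{J(0)^2}=1+t^2\Big[n^2\,\textnormal{Var}(A)-\frac{n}{\alpha(1-\alpha)}\mathbb{E}(A')^2\Big]+O(|t|^3)\ .
\end{equation}
Take $A(y)=e^{\delta y/2}\chi(y/T)$, where $\chi$ is smooth, supported in $(0,1)$, and $\delta\int\chi^2=1$. As $T\rightarrow\infty$,
$$\mathbb{E}A=O(1)\ ,\qquad\mathbb{E}A^2=T\ ,\qquad\mathbb{E}(A')^2=\frac{\delta^2}{4}T+O(1)\ .$$
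By (\ref{alpha}), the bracket in (\ref{second}) is positive for large $T$. Fix such a $T$. Then $J(t)J(-t)>J(0)^2$ for small $t>0$.

On the other hand, $D_{c_z}(U_{\pm t})\subseteq b_ze^{\pm tA(z)}B_2^n$ for every $z$. Hence
$Z:=\frac12\cdot U_t+_0\frac12\cdot U_{-t}$ satisfies $Z(x)\geq c_z+\|x\|_2/b_z$. Also $Z\geq1$, and so $Z\geq U_0$. We conclude that
\[\int_{\R^n}Z^{-\beta}dx\leq J(0)<J(t)^{1/2}J(-t)^{1/2}\ .\qedhere\]
\end{proof}

\section{Densities with homothetic level sets}

For non-increasing functions of a norm, we can decide exactly when the log-BMI holds.
\begin{theorem}\label{thm-norm}
Let $B$ be a symmetric convex body in $\R^n$. Let $f:(0,\infty)\rightarrow[0,\infty)$ be non-increasing and not identically zero, with
$$F(y):=\int_0^{e^y}f(r)r^{n-1}dr<\infty\ ,\qquad y\in\R\ ,$$
and let $d\mu=f(\|x\|_B)dx$. The following are equivalent:
\begin{enumerate}[i)]
\item $\mu$ satisfies the log-BMI.
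\item $\mu$ has the B-property.
\item $F$ is log-concave.
\end{enumerate}
Moreover, let $\nu$ be a measure that satisfies the log-BMI and has a locally integrable density which is non-increasing along rays from
the origin. If (iii) holds, then $f(\|x\|_B)d\nu(x)$ satisfies the log-BMI.
\end{theorem}

\begin{corollary}\label{cor-norm}
Let $B$ be a symmetric convex body in $\R^n$ and $\beta>0$. The density $w(\|x\|_B)^{-\beta}$ satisfies the log-BMI for every convex
non-decreasing $w:[0,\infty)\rightarrow(0,\infty]$ if and only if $\beta\geq n$.
\end{corollary}
\begin{proof}
Let $\beta\geq n$. We may assume that $w$ is finite near $0$ and left-continuous. We verify (iii) for $f=w^{-\beta}$, by showing that
$G/F$ is non-increasing, where $G(y)=e^{ny}w(e^y)^{-\beta}$ and $F(y)=\int_{-\infty}^yG$. The ratio $w(r)/r$ is a convex function of $1/r$,
and it tends to infinity as $r\rightarrow0$. So there is $R\in(0,\infty]$ such that this ratio is non-increasing for $r\leq R$ and
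non-decreasing for $r\geq R$.

On $(0,R)$, the supporting lines $c+br$ of $w$ have $b,c\geq0$. Thus, for $y<\log R$, the function $w(e^y)$ is a supremum of the
log-convex functions $c+be^y$. Hence $G$ is log-concave for $y\leq\log R$, and
$$\frac{F(y)}{G(y)}=\int_0^{\infty}\frac{G(y-z)}{G(y)}dz$$
is non-decreasing there. For $y\geq\log R$, the function $G(y)=e^{(n-\beta)y}\big(e^{-y}w(e^y)\big)^{-\beta}$ is non-increasing, while $F$
is non-decreasing. This proves (iii).

Now let $\beta<n$ and $w(r)=1+N\max\{r-1,0\}$, where $N>0$. Then $y^{-1}\log F(y)\rightarrow n-\beta$ as $y\rightarrow\infty$. If $\log F$
were concave, we would have $F(1)\geq e^{n-\beta}F(0)$. This is false for large $N$, because $F(1)\rightarrow F(0)=1/n$ as
$N\rightarrow\infty$.
\end{proof}

For the last function $w$, with $N>1$ and $\beta\geq n$, condition (iii) holds although $f(e^y)$ is not log-concave. So Theorem
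\ref{thm-norm} goes beyond the class of \cite{CR} even for the Euclidean norm.

Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ} proved that, for a density which is non-increasing along rays, the log-BMI implies
the Brunn-Minkowski inequality with exponent $1/n$ on symmetric convex bodies. We therefore get the following, with no curvature
assumption on the norm (compare \cite[Theorem 1.4]{AKU}).
\begin{corollary}
If $\mu$ is as in Theorem \ref{thm-norm} and (iii) holds, then for all symmetric convex bodies $K$, $L$ and all $\lambda\in(0,1)$,
$$\mu\big(\lambda K+(1-\lambda)L\big)^{1/n}\geq\lambda\mu(K)^{1/n}+(1-\lambda)\mu(L)^{1/n}\ .$$
\end{corollary}

In Theorem \ref{thm-norm}, the levels are weighted by the measure $-df$, which may have atoms and need not be log-concave. In place of
Theorem \ref{thmPL}, we use a Pr\'ekopa type lemma in which bounds on a slope make up for this. Its proof starts from the second
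derivative formula used by Brascamp and Lieb \cite{BL}, and treats the variance in the manner of Hoeffding's covariance identity.

\begin{lemma}\label{lem-prekopa}
Let $g:\R\rightarrow[0,\infty)$ be non-increasing, right-continuous and non-constant. Suppose that $F(y)=\int_{-\infty}^ye^{nz}g(z)dz$ is
finite and log-concave. Then $g(y)\rightarrow0$ as $y\rightarrow\infty$, and the Stieltjes measure $\pi=-dg$ has the following property.
Let $\psi:\R^2\rightarrow\R$ be concave and Lipschitz, with $0\leq\partial_y\psi(t,y)\leq n$ almost everywhere. Then
$$I(t):=\int_{\R}e^{\psi(t,y)}d\pi(y)$$
is either identically infinite, or finite and log-concave.
\end{lemma}
\begin{proof}
Set $\Phi(y)=ne^{-ny}F(y)$. This function is positive and locally Lipschitz, and $\Phi\geq g$ because $g$ is non-increasing. Set also
$$u:=\Phi-g\geq0\ ,\qquad a:=\frac{nu}{\Phi}\in[0,n]\ ,\qquad\omega:=ag=(n-a)u\ .$$
The right derivative of $\log F$ equals $n-a$, so $a$ is non-decreasing. Moreover, $\Phi'=-nu=-a\Phi$ almost everywhere. If $a$ vanished
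identically, then $g=\Phi$ would be constant. Hence $\Phi$, and with it $g$, tends to $0$ at $+\infty$. Differentiating
$g=\Phi(1-a/n)$ and $u=\Phi-g$, we get, in the sense of measures,
\begin{equation}\label{pi}
d\pi=\omega\,dy+\frac{\Phi}{n}\,da\geq\omega\,dy\ ,\qquad du=d\pi-nu\,dy\ .
\end{equation}

Suppose that $I$ is finite at one point. Then it is finite everywhere, as $\psi$ is Lipschitz. Mollifications of $\psi$ satisfy the same
hypotheses and converge to $\psi$ uniformly. So we may assume that $\psi$ is smooth, with bounded derivatives of first and second order.
Fix $t$, and from now on regard $\psi$ and its partial derivatives as functions of $y$. After adding a constant to $\psi$, we may assume
that $d\sigma=e^{\psi}d\pi$ is a probability measure. Then
\begin{equation}\label{logI}
(\log I)''(t)=\textnormal{Var}_{\sigma}(\psi_t)-\int|\psi_{tt}|\,d\sigma\ .
\end{equation}
Write $k=\psi_y$. This is a non-increasing function with values in $[0,n]$.

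Fix $z\in\R$ and set $b=a(z)$. On $(-\infty,z]$ we have $a\leq b$, so $d\pi\geq(n-b)u\,dy$ by (\ref{pi}). Therefore, on this half-line,
$$(n-b)\,d(e^{\psi}u)-(k-b)\,d\sigma=(n-k)e^{\psi}\big[d\pi-(n-b)u\,dy\big]\geq0\ .$$
On $(z,\infty)$ we have $a\geq b$, so $d\pi\geq bg\,dy$, and
$$-b\,d(e^{\psi}g)-(b-k)\,d\sigma=ke^{\psi}\big[d\pi-bg\,dy\big]\geq0\ .$$
Integrate the first inequality over $(-T,z]$ and the second over $(z,T]$. The boundary terms at $\pm T$ have the favorable sign, since
$u,g\geq0$ and $0\leq b\leq n$. Letting $T\rightarrow\infty$, we obtain
$$\int_{(-\infty,z]}(k-b)\,d\sigma\leq e^{\psi(z)}\omega(z)\ ,\qquad\int_{(z,\infty)}(b-k)\,d\sigma\leq e^{\psi(z)}\omega(z)\ .$$
Multiply these by $\sigma((z,\infty))$ and $\sigma((-\infty,z])$ respectively, and add. The result is
\begin{equation}\label{kernel}
\iint_{y\leq z<y'}\big(k(y)-k(y')\big)\,d\sigma(y)d\sigma(y')\leq e^{\psi(z)}\omega(z)\ .
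\end{equation}

Since $\psi$ is concave, $\psi_{ty}^2\leq|\psi_{tt}||\psi_{yy}|$. By the Cauchy-Schwarz inequality, for $y<y'$,
$$\big(\psi_t(y')-\psi_t(y)\big)^2=\Big(\int_y^{y'}\psi_{ty}(z)dz\Big)^2\leq\big(k(y)-k(y')\big)\int_y^{y'}|\psi_{tt}(z)|dz\ .$$
Using Fubini's theorem, then (\ref{kernel}) and then (\ref{pi}), we get
$$\textnormal{Var}_{\sigma}(\psi_t)=\iint_{y<y'}\big(\psi_t(y')-\psi_t(y)\big)^2d\sigma(y)d\sigma(y')
\leq\int_{\R}|\psi_{tt}(z)|e^{\psi(z)}\omega(z)dz\leq\int|\psi_{tt}|\,d\sigma\ .$$
By (\ref{logI}), $I$ is log-concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-norm}]
By (\ref{homog}), (i) implies (ii). Since $\mu(e^yB)=n|B|F(y)$, (ii) implies (iii). By Theorem \ref{thmA}, the implication from (iii) to
(i) is the case $\nu=|\cdot|$ of the last assertion, which we now prove.

We may assume that $f$ is non-constant and $\nu\neq0$. The monotonicity of the density of $\nu$ gives
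\begin{equation}\label{doubling}
\nu(RE)\leq R^n\nu(E)\qquad\textnormal{for all Borel sets }E\textnormal{ and all }R\geq1\ .
\end{equation}
In particular, every symmetric convex body has positive and finite $\nu$-measure. Let $K$, $L$ be symmetric convex bodies. For
$t,y\in\R$, set
$$K_t:=\big\{x\ |\ x\cdot v\leq h_K^t(v)h_L^{1-t}(v)\textnormal{ for all }v\in S^{n-1}\big\}\ ,\qquad
\psi(t,y):=\log\nu\big(K_t\cap e^yB\big)\ .$$
If $(t,y)=\lambda(t_1,y_1)+(1-\lambda)(t_2,y_2)$, a comparison of support functions shows that
$$K_t\cap e^yB\supseteq\ls{\big(K_{t_1}\cap e^{y_1}B\big)}{\big(K_{t_2}\cap e^{y_2}B\big)}\ .$$
As $\nu$ satisfies the log-BMI, $\psi$ is concave. Next, with $\Lambda=\max_{S^{n-1}}|\log(h_K/h_L)|$ and $\varepsilon>0$,
$$K_t\cap e^yB\subseteq K_t\cap e^{y+\varepsilon}B\subseteq e^{\varepsilon}\big(K_t\cap e^yB\big)\ ,\qquad
K_{t\pm\varepsilon}\cap e^yB\subseteq e^{\Lambda\varepsilon}\big(K_t\cap e^yB\big)\ .$$
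By (\ref{doubling}), $\psi$ is Lipschitz and $0\leq\partial_y\psi\leq n$.

Apply Lemma \ref{lem-prekopa}, with $g$ the right-continuous version of $y\mapsto f(e^y)$. Since $g$ vanishes at $+\infty$, we have
$\pi([y,\infty))=f(e^y)$ for all but countably many $y$. By Fubini's theorem,
$$I(t)=\int_{\R}\nu\big(K_t\cap e^yB\big)d\pi(y)=\int_{K_t}f(\|x\|_B)\,d\nu(x)\ .$$
The lemma gives $I(\lambda)\geq I(1)^{\lambda}I(0)^{1-\lambda}$. Since $K_1=K$, $K_0=L$ and $K_{\lambda}=\ls{K}{L}$, this is the log-BMI.
\end{proof}

\begin{remark}
For $n\geq2$, the monotonicity of $f$ is forced if the log-BMI is to hold for every norm. Indeed, let $f\geq0$, and suppose that
$d\mu=f(\|x\|_{\infty})dx$ is locally finite and satisfies the log-BMI. For $R>0$, consider the boxes
$$P_t=R\big([-e^t,e^t]\times[-e^{-t},e^{-t}]\times[-1,1]^{n-2}\big)\ .$$
We have $\mu(P_t)=\mu(P_{-t})$ and $P_0\supseteq\frac12\cdot P_t+_0\frac12\cdot P_{-t}$. Hence
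$\mu(P_0\setminus P_t)\geq\mu(P_t\setminus P_0)$. For $t>0$ these two sets have equal volume, and $\|x\|_{\infty}$ lies in $[Re^{-t},R]$ on
the first and in $(R,Re^t]$ on the second. If $f$ is smooth, it follows that $f'(R)\leq0$. In general, this family of inequalities is
linear in $f$ and invariant under dilations, so it passes to the multiplicative mollifications of $f$. Thus $f$ agrees almost everywhere
with a non-increasing function.
\end{remark}

\end{document}
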